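\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{parskip}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title{Smoothing of multiple structures to projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D06, 14C05, 14E20, 14J45, 14M22}
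\keywords{Multiple structures, degenerations of projective space, finite covers, vector fields, minimal rational curves}
\maketitle

\begin{abstract}
We show that if a smooth complex projective variety $Y$ of dimension $n$ carries an embedded multiple structure that can be smoothed to $\PP^n$, then $Y$ is itself isomorphic to $\PP^n$. Nothing is assumed about the singularities of the multiple structure or of the smoothing. The multiplicities that occur are exactly the $n$-th powers. This extends Lazarsfeld's theorem on the smooth images of $\PP^n$ to all degenerations of $\PP^n$, and it contains the rigidity of $\PP^n$ in smooth projective families. The support is also a projective space when the general fibre is a weighted projective space or a normal projective cone. We deduce that every degeneration of $\PP^n$ has a component whose only smooth $n$-dimensional image of Picard number one is $\PP^n$.
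\end{abstract}

\section{Introduction}

This article brings together two subjects: the smoothing of multiple structures, and the rigidity of projective space under finite maps and under specialization.

A multiple structure on a smooth variety $Y\subset\PP^N$ is a subscheme of $\PP^N$ whose support is $Y$. Such schemes arise as flat limits of smooth varieties, typically when a family of embeddings specializes to a finite cover of $Y$. The basic example is the limit of canonical curves at a hyperelliptic curve, studied by Bayer and Eisenbud \cite{BE} and by Fong \cite{Fo}. Gallego and Purnaprajna \cite{GP} smoothed double structures on scrolls to $K3$ surfaces. Together with Gonz\'alez \cite{GGP}, they developed the relation between the smoothing of ropes and the deformation of finite morphisms. In these works one starts from $Y$ and looks for a smoothing. One can also fix the general fibre $X$ and ask which smooth varieties support a flat limit of $X$.

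For $X=\PP^n$ two cases of this question are classical. If the limit is the fibre of a smooth projective family, it is isomorphic to $\PP^n$. This follows from the theorem of Kobayashi and Ochiai \cite{KO}; see Siu \cite{Si} for families of compact complex manifolds. If the limit comes from a finite morphism $\PP^n\to Y$, the question is the problem of Remmert and Van de Ven. Lazarsfeld \cite{La} solved it, using Mori's work \cite{Mo}, by showing that $Y\cong\PP^n$. His theorem has been extended to other sources: to quadrics \cite{PS,CS}, to rational homogeneous spaces of Picard number one \cite{HM1}, and, for targets of Picard number one, to toric varieties \cite{OW}.

The general question is not covered by these results. A flat limit of $\PP^n$ supported on $Y$ need not come from a morphism $\PP^n\to Y$. After normalizing the family one obtains only a finite morphism to $Y$ from a degeneration of $\PP^n$, which may be reducible and arbitrarily singular. Even the mildly singular degenerations form a rich class, as the work of Manetti \cite{Ma} and of Hacking and Prokhorov \cite{HP} shows for $n=2$; for higher dimensions see \cite{DLT}. Lazarsfeld's proof rests on the ampleness of the tangent bundle of the source, which is lost in the limit. Rational cohomology does not decide the matter either, since it cannot tell an odd-dimensional quadric from a projective space.

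In this paper we answer the question for $\PP^n$ in every dimension. We prove that the smooth support of a flat limit of $\PP^n$ is always $\PP^n$, and that the multiplicity is an $n$-th power. The first conclusion holds whenever the general fibre is a normal variety with $b_2=1$ that has a vector field vanishing on an ample divisor. This includes weighted projective spaces and normal projective cones. As far as we know, this common generalization of the two classical theorems has not been recorded before, even as a question. We do not settle its analogue for quadrics or for other homogeneous spaces.

The proof follows a single vector field through the degeneration. A suitably rescaled tensor power of it survives on some component of the normalized central fibre. There it gives a multivalued line field on $Y$ that has positive degree on curves. The span of its branches is a subsheaf of $T_Y$ to which a theorem of Araujo, Druel and Kov\'acs \cite{ADK} applies. This last step is a version for finite covers of the characterizations of $\PP^n$ by Mori and Sumihiro \cite{MS} and by Wahl \cite{Wa}. Limits of vector fields are familiar from proofs of deformation rigidity \cite{Si}, and multivalued vector fields were used by Hwang and Mok \cite{HM2} to study deformations of finite maps. The new point is that the limit can be taken in a family with no control on the central fibre.

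Section \ref{prelim} fixes the notation and states the results that we quote. In Section \ref{limits} we bound the cohomology of a smooth support and construct the limiting line field (see Proposition \ref{limit}). Section \ref{rigid} contains the main theorem (see Theorem \ref{main}). It also contains the version for components of arbitrary degenerations (see Theorem \ref{components}) and a consequence for maps of $\PP^n$ into thin neighbourhoods of a subvariety (see Corollary \ref{tube}). In the Appendix we realize all the allowed multiplicities and show that the hypotheses are needed.

\section{Preliminaries and Notation}\label{prelim}

We work over $\CC$, except in Example \ref{chartwo}. Varieties and curves are irreducible and reduced. We write $\CC(W)$ for the function field of a variety $W$.

\subsection{Multiple structures and degenerations}
It is convenient to treat flat limits of subvarieties and limits of finite maps together.

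\begin{definition}\label{degen}
Let $X$ be a normal projective variety of dimension $n\geq1$. A \emph{degeneration of $X$ in $\PP^N$} consists of a smooth pointed curve $(T,0)$, a scheme $\XX$ flat over $T$, and a finite $T$-morphism
\[
\Phi:\XX\longrightarrow\PP^N\times T,
\]
such that $\XX_t\cong X$ for every closed point $t\neq0$. Its \emph{support} is the reduced subscheme $Y=\Phi(\XX_0)$ of $\PP^N$. The degeneration is \emph{embedded} if $\Phi$ is a closed immersion.
\end{definition}

The scheme $\XX$ is integral of dimension $n+1$, so $Y$ has pure dimension $n$. If $Y$ is irreducible, we define the \emph{multiplicity} $m$ by the equality of cycles $\Phi_*[\XX_0]=m[Y]$. By flatness,
\begin{equation}\label{degree}
m\cdot\deg Y=\bigl(\Phi_t^*\OO(1)\bigr)^n\qquad\text{for all }t\in T.
\end{equation}
In the embedded case $\XX_0$ is a multiple structure on $Y$ of generic multiplicity $m$, possibly with embedded components.

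\begin{example}\label{classical}
A finite surjective morphism $f:X\to Y\subset\PP^N$ gives the degeneration $\XX=X\times T$, $\Phi=f\times\mathrm{id}$. Its support is $Y$ and its multiplicity is $\deg f$. A smooth projective family with $\XX_t\cong X$ for $t\neq0$ gives, over an affine neighbourhood of $0$, an embedded degeneration of multiplicity one with support $\XX_0$.
\end{example}

\subsection{Vector fields vanishing on an ample divisor}
A vector field on a variety $X$ is a $\CC$-linear derivation $\xi$ of $\OO_X$. It \emph{vanishes along} a reduced divisor $D$ if $\xi(\OO_X)\subset\mathscr{I}_D$.

\begin{definition}
A normal projective variety $X$ has \emph{property} (V) if it has a non-zero vector field that vanishes along the support of an effective ample Cartier divisor.
\end{definition}

\begin{example}\label{V}
Property (V) holds if $\mathbb{G}_m$ acts non-trivially on $X$ and fixes the support of an effective ample divisor pointwise. The following varieties have such an action, and they satisfy $b_2(X)=1$.
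\begin{itemize}
\item[(1)] The projective space $\PP^n$, with the action that scales one coordinate.
\item[(2)] Weighted projective spaces, and more generally $\QQ$-factorial projective toric varieties of Picard number one. The one-parameter subgroup given by a ray of the fan fixes the corresponding divisor pointwise.
\item[(3)] The normal projective cone over a polarized normal variety. Scaling fixes the divisor at infinity, and $b_2=1$ because the cone is the Thom space of a line bundle.
\end{itemize}
\end{example}

Property (V) passes to the limit in the following weaker form.

\begin{definition}\label{linefield}
Let $W$ be a projective variety. A \emph{positive line field} on $W$ consists of a projective variety $Z$, a finite surjective morphism $g:Z\to W$, an ample line bundle $A$ on $Z$, an integer $k\geq1$, and a non-zero homomorphism
\[
s:(g^*\Omega_W)^{\otimes k}\longrightarrow A^{-1}.
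\]
We require that at the generic point of $Z$ it has the form
\[
s(\alpha_1\otimes\cdots\otimes\alpha_k)=\alpha_1(v)\cdots\alpha_k(v)\,\sigma,
\]
where $v:\CC(W)\to\CC(Z)$ is a derivation and $\sigma$ is a rational section of $A^{-1}$. We abbreviate this to $s=\sigma\,v^{\otimes k}$.
\end{definition}

\subsection{Rational curves and ample subsheaves}
We use three known results.

\begin{theorem}[\cite{Ha}]\label{hartshorne}
A vector bundle on a smooth complex projective curve is ample if and only if all its non-zero quotient bundles have positive degree.
\end{theorem}

\begin{theorem}[\cite{Mi}]\label{miyaoka}
Let $Y$ be a smooth complex projective variety of dimension $n$ that is not uniruled, and let $H$ be an ample divisor. If $C$ is the intersection of $n-1$ general members of $|aH|$ with $a\gg0$, then $\Omega_Y|_C$ is nef.
\end{theorem}

A \emph{minimal dominating family} on a smooth projective variety $Y$ is an irreducible component $\mathscr{H}$ of the normalized space of rational curves with two properties: its members cover a dense subset of $Y$, and the members through a general point form a proper family. Such a family exists if $Y$ is uniruled. Its general member is free, and therefore avoids any given closed subset of codimension at least two \cite[II.3.7, II.3.11, IV.2.4]{Ko}. The next result builds on \cite{AW} and \cite{Ar}.

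\begin{theorem}[{\cite[Proposition 2.7]{ADK}}]\label{adk}
Let $Y$ be a smooth complex projective variety and let $\mathscr{H}$ be a minimal dominating family on $Y$. Suppose that $T_Y$ has a non-zero subsheaf $\DD$ such that $u^*\DD$ is an ample vector bundle for the normalization $u:\PP^1\to Y$ of a general member of $\mathscr{H}$. Then a dense open subset of $Y$ is a projective space bundle whose fibres contain the general members of $\mathscr{H}$.
\end{theorem}

\section{Line fields on the support of a degeneration}\label{limits}

Although there need not be a morphism from the general fibre to a smooth support, there is always a continuous map. This gives a first restriction.

\begin{lemma}\label{top}
Let $\Phi$ be a degeneration of $X$ in $\PP^N$ of multiplicity $m$, whose support $Y$ is a smooth variety. Then there is a continuous map $\rho:X\to Y$ such that
\begin{itemize}
\item[(1)] $\rho^*c_1(\OO_Y(1))$ is the class of an ample line bundle on $X$,
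\item[(2)] $\rho_*[X]=m[Y]$,
\item[(3)] $\rho^*:H^*(Y,\QQ)\to H^*(X,\QQ)$ is injective.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U\subset\PP^N$ be a tubular neighbourhood of $Y$, with its deformation retraction $r:U\to Y$. Since $\XX$ is proper over $T$, we have $\Phi_t(\XX_t)\subset U$ for all $t$ close to $0$. Fix such a $t\neq0$, identify $\XX_t$ with $X$, and put $\rho=r\circ\Phi_t$.

As maps to $\PP^N$, the maps $\rho$ and $\Phi_t$ are homotopic. Hence $\rho^*c_1(\OO_Y(1))=c_1(\Phi_t^*\OO(1))$, which proves (1). Taking $n$-th powers and using \eqref{degree} gives (2). If $\rho^*\alpha=0$, then for every $\beta\in H^*(Y,\QQ)$ we have
\[
m\int_Y\alpha\cup\beta=\int_X\rho^*\alpha\cup\rho^*\beta=0 .
\]
Poincar\'e duality on $Y$ gives $\alpha=0$.
\end{proof}

We next need to know that vectors tangent to the general fibre specialize to vectors tangent to the reduced central fibre, whatever its multiplicity. This is the generic case of Thom's condition $a_f$, in algebraic form.

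\begin{lemma}\label{log}
Let $\XX$ be a normal variety of dimension $n+1$, flat over a smooth curve $T$, and put $K=\CC(T)$. Let $Z$ be an irreducible component of $\XX_0$, and let $(\OO,\mm)$ be the local ring of $\XX$ at the generic point of $Z$. Suppose that the residues of $z_1,\dots,z_n\in\OO$ form a transcendence basis of $\CC(Z)$ over $\CC$. Then $\operatorname{Der}_K\CC(\XX)$ has a basis $\partial_1,\dots,\partial_n$ such that
\[
\partial_i(z_j)=\delta_{ij},\qquad\partial_i(\OO)\subset\OO,\qquad\partial_i(\mm)\subset\mm .
\]
\end{lemma}

\begin{proof}
The ring $\OO$ is a discrete valuation ring. Let $\pi$ generate $\mm$. The forms $dz_1,\dots,dz_n,d\pi$ are a basis of $\Omega_{\OO/\CC}$. Consider the free module of logarithmic forms
\[
M=\OO\,dz_1\oplus\cdots\oplus\OO\,dz_n\oplus\OO\,\frac{d\pi}{\pi}.
\]
Its dual consists of the derivations of $\OO$ that preserve $\mm$.

Let $t$ be a local parameter of $T$ at $0$, and write $t=u\pi^c$ with $u$ a unit and $c\geq1$. Then $dt/t=c\,d\pi/\pi+du/u$. The coefficient of $d\pi/\pi$ in $du/u$ lies in $\mm$. So the coefficient of $d\pi/\pi$ in $dt/t$ is a unit, and $dz_1,\dots,dz_n,dt/t$ is another basis of $M$. Let $\partial_1,\dots,\partial_n$ be the first $n$ members of the dual basis. They annihilate $t$, hence also the field $K$, which is algebraic over $\CC(t)$. They are linearly independent and $\operatorname{Der}_K\CC(\XX)$ has dimension $n$, so they form a basis.
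\end{proof}

\begin{proposition}\label{limit}
Let $X$ have property \textup{(V)}, and let $\Phi$ be a degeneration of $X$ in $\PP^N$. Then at least one irreducible component of the support of $\Phi$ carries a positive line field.
\end{proposition}

\begin{proof}
Let $\xi\neq0$ be a vector field on $X$ vanishing along the support $D$ of an effective ample Cartier divisor $E$.

\underline{\textit{Step 1.}} We may assume that $\XX$ is normal and that its generic fibre is $X_K=X\times\operatorname{Spec}K$, where $K=\CC(T)$.

\textit{Proof of Step 1.} The scheme $\operatorname{Isom}_T(X\times T,\XX)$ is a countable union of $T$-schemes of finite type, and their images cover $T\setminus\{0\}$. Since $\CC$ is uncountable, one of them dominates $T$. So the generic fibre of $\XX$ becomes isomorphic to $X_K$ after a finite extension of $K$. Replace $T$ by its normalization in this extension, replace $0$ by a point above it, and replace $\XX$ by the normalization of the pulled back family. The generic fibre $X_K$ is normal, so normalizing does not change it. The support is unchanged as well.

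From now on we work over $\operatorname{Spec}\OO_{T,0}$, with local parameter $t$. Write $L=\Phi^*\OO(1)$ and $\mathscr{G}=\Phi^*\Omega_{\PP^N}$. We view $\xi$ as a $K$-linear derivation on $X_K$.

\underline{\textit{Step 2.}} There are an integer $k\geq1$ and a rational section $\sigma$ of $L^{-1}$ such that $s=\sigma\,\xi^{\otimes k}$ is a non-zero homomorphism $\mathscr{G}^{\otimes k}\to L^{-1}$, regular on $X_K$.

\textit{Proof of Step 2.} Since $E$ is ample, the bundle $\OO(bE_K)\otimes L^{-1}$ on $X_K$ has a non-zero section for some $b\geq1$. View this section as a rational section $\sigma$ of $L^{-1}$ with poles bounded by $bE_K$. Choose $k$ with $kD\geq bE$ as Weil divisors. If $\alpha$ is a local section of $\mathscr{G}$, then $\alpha(\xi)$ is a regular function that vanishes along $D_K$. Therefore $\alpha_1(\xi)\cdots\alpha_k(\xi)\,\sigma$ has no pole in codimension one, and it is regular because $X_K$ is normal. Finally, the function field of $X_K$ is finite and separable over that of $\Phi(X_K)$. So $\xi$ does not annihilate the latter, and $s\neq0$.

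\underline{\textit{Step 3.}} There are integers $e\geq1$ and $j$ such that
\[
s'=t^{-j}s^{\otimes e}:\mathscr{G}^{\otimes ke}\longrightarrow L^{-e}
\]
is regular on $\XX$ and has non-zero restriction to some reduced irreducible component $Z$ of $\XX_0$.

\textit{Proof of Step 3.} Let $w_1,\dots,w_r$ be the valuations given by the components of $\XX_0$. For a rational section of a vector bundle on $\XX$, define $w_i$ as the least valuation of its coefficients in a frame at the generic point of the $i$-th component. Then $w_i(s^{\otimes e})=e\,w_i(s)$. Choose $e\geq1$ and $j$ with
\[
\frac{j}{e}=\min_{1\leq i\leq r}\frac{w_i(s)}{w_i(t)} .
\]
Then $w_i(s')\geq0$ for every $i$, with equality for at least one $i$. Also $s'$ is regular on the generic fibre. So $s'$ is a section of a vector bundle that is regular in codimension one on the normal scheme $\XX$, and hence it is regular. Take for $Z$ a component for which equality holds.

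\underline{\textit{Step 4.}} The restriction $s'|_Z$ defines a positive line field on $W=\Phi(Z)$.

\textit{Proof of Step 4.} The morphism $g=\Phi|_Z:Z\to W$ is finite and $\dim Z=n$, so $W$ is a component of the support. Let $(\OO,\mm)$ be the local ring of $\XX$ at the generic point of $Z$. Choose affine coordinates $z_1,\dots,z_N$ on a chart of $\PP^N$ that meets $W$. Number them so that $z_1,\dots,z_n$ restrict to a transcendence basis of $\CC(W)$, and hence of $\CC(Z)$. With the derivations of Lemma \ref{log}, we can write
\[
\xi=h\,\xi',\qquad\xi'=\sum_{i=1}^na_i\partial_i,
\]
where $h\in\CC(\XX)^*$ and the $a_i$ lie in $\OO$ but not all in $\mm$. Then $\xi'$ preserves both $\OO$ and $\mm$, so it induces a derivation of $\CC(Z)$. Let $v:\CC(W)\to\CC(Z)$ be the restriction of this derivation. For $i\leq n$, the element $v(z_i)$ is the residue of $a_i$, so $v\neq0$.

We have $s'=\sigma'\,(\xi')^{\otimes ke}$ with $\sigma'=t^{-j}h^{ke}\sigma^e$. The elements $\xi'(z_1),\dots,\xi'(z_N)$ lie in $\OO$, and one of them is a unit. Since $s'$ has valuation zero along $Z$, so does $\sigma'$. Thus $\sigma'$ restricts to a non-zero rational section $\bar\sigma$ of $L^{-e}|_Z$. For local functions $f_1,\dots,f_{ke}$ on $\PP^N$ we get
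\[
s'|_Z(df_1\otimes\cdots\otimes df_{ke})=v(f_1|_W)\cdots v(f_{ke}|_W)\,\bar\sigma .
\]
This is zero as soon as one of the $f_i$ lies in the ideal of $W$. Such tensors generate the kernel of the surjection $\mathscr{G}^{\otimes ke}|_Z\to(g^*\Omega_W)^{\otimes ke}$. Therefore $s'|_Z$ factors through a non-zero homomorphism
\[
(g^*\Omega_W)^{\otimes ke}\longrightarrow L^{-e}|_Z,
\]
equal to $\bar\sigma\,v^{\otimes ke}$ at the generic point. The bundle $L^{e}|_Z$ is ample because $g$ is finite.
\end{proof}

\section{Rigidity of the support and its consequences}\label{rigid}

We first show that a positive line field is enough to recognize projective space. The variety $W$ below may have arbitrary singularities.

\begin{proposition}\label{criterion}
Let $W$ be a projective variety of dimension $n\geq1$ that carries a positive line field. Let $f:W\to Y$ be a surjective morphism onto a smooth projective variety of dimension $n$ and Picard number one. Then $Y\cong\PP^n$.
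\end{proposition}

\begin{proof}
Keep the notation of Definition \ref{linefield}, and put $q=f\circ g:Z\to Y$. This morphism is generically finite; let $\delta$ be its degree. The extension $\CC(W)/\CC(Y)$ is finite and separable, so $v$ is non-zero on $\CC(Y)$. Composing $s$ with the $k$-th tensor power of $q^*\Omega_Y\to g^*\Omega_W$ and dualizing, we obtain a non-zero homomorphism
\begin{equation}\label{theta}
\theta:A\longrightarrow(q^*T_Y)^{\otimes k}.
\end{equation}
At the generic point its image is spanned by $v^{\otimes k}$.

\underline{\textit{Step 1.}} We construct a non-zero subsheaf $\DD\subset T_Y$ spanned by the branches of $v$.

\textit{Proof of Step 1.} Choose a dense open set $Y^\circ\subset Y$ over which $q$ is finite \'etale. After shrinking it, we may assume that on $q^{-1}(Y^\circ)$ the vector $v$ spans a line subbundle $\Lambda\subset q^*T_Y$, and that $\theta$ maps $A$ isomorphically onto $\Lambda^{\otimes k}$ there. On $Y^\circ$ consider the composition of $q_*\Lambda\subset q_*q^*T_Y$ with the trace map to $T_Y$. Its image at a point $y$ is
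\[
\sum_{z\in q^{-1}(y)}\Lambda_z\subset T_yY .
\]
Shrinking $Y^\circ$ again, we may assume that these subspaces have constant dimension. Let $\DD\subset T_Y$ be the saturated subsheaf that extends the resulting subbundle. There is a closed set $\Sigma\subset Y$ of codimension at least two outside which $\DD$ is a subbundle of $T_Y$.

\underline{\textit{Step 2.}} Let $u:C\to Y$ be a non-constant morphism from a smooth projective curve, whose image meets $Y^\circ$ and avoids $\Sigma$. Then $u^*\DD$ is ample.

\textit{Proof of Step 2.} Choose a finite cover $C'\to C$, with $C'$ smooth, that splits the pullback of the \'etale cover $q^{-1}(Y^\circ)\to Y^\circ$ at the generic point. Write $u':C'\to Y$ for the composite. Since $Z$ is projective, the $\delta$ sheets extend to morphisms $u_1,\dots,u_\delta:C'\to Z$ with $q\circ u_i=u'$. For general $c\in C'$, the points $u_i(c)$ make up the fibre of $q$ over $u'(c)$.

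Let $M_i\subset u'^*T_Y$ be the line subbundle that agrees with $u_i^*\Lambda$ over $Y^\circ$. The pullback of \eqref{theta} by $u_i$ is non-zero, and its image is generically contained in the subbundle $M_i^{\otimes k}$. It therefore gives a non-zero map $u_i^*A\to M_i^{\otimes k}$. As $u_i$ is non-constant and $A$ is ample,
\[
k\deg M_i\geq\deg u_i^*A>0 .
\]
Each $M_i$ is generically contained in the subbundle $u'^*\DD$, and hence is contained in it. By the definition of $\DD$, the map $\bigoplus_iM_i\to u'^*\DD$ is generically surjective. So every non-zero quotient bundle of $u'^*\DD$ has a subsheaf of full rank that is a quotient of the ample bundle $\bigoplus_iM_i$. Such a quotient bundle has positive degree. By Theorem \ref{hartshorne} the bundle $u'^*\DD$ is ample, and so is $u^*\DD$.

\underline{\textit{Step 3.}} We have $Y\cong\PP^n$.

\textit{Proof of Step 3.} A general complete intersection curve $C\subset Y$ of large degree meets $Y^\circ$ and avoids $\Sigma$. By Step 2, the quotient $(\DD|_C)^*$ of $\Omega_Y|_C$ has negative degree. Theorem \ref{miyaoka} shows that $Y$ is uniruled.

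Choose a minimal dominating family on $Y$. Its general member meets $Y^\circ$ and avoids $\Sigma$, so Step 2 allows us to apply Theorem \ref{adk}. We obtain a dense open set $Y'\subset Y$ and a projective space bundle $p:Y'\to B$ with fibres of positive dimension. Suppose that $\dim B>0$, and let $B_1\subset B$ be a prime divisor. The closure of $p^{-1}(B_1)$ in $Y$ is a non-zero effective divisor, so it is ample because $Y$ has Picard number one. But it is disjoint from the fibres of $p$ over $B\setminus B_1$, which are complete of positive dimension. This is a contradiction. Hence $B$ is a point and $Y=Y'\cong\PP^n$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $X$ be a normal projective variety of dimension $n\geq1$ with property \textup{(V)} and $b_2(X)=1$. Suppose that a degeneration of $X$ in $\PP^N$ has a smooth variety $Y$ as its support.
\begin{itemize}
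\item[(i)] The variety $Y$ is isomorphic to $\PP^n$.
\item[(ii)] If $X=\PP^n$, then the multiplicity is $a^n$ for some integer $a\geq1$.
\end{itemize}
In particular, if a multiple structure on a smooth variety $Y\subset\PP^N$ has an embedded smoothing to $\PP^n$, then $Y\cong\PP^n$.
\end{theorem}

\begin{proof}
By Lemma \ref{top}(3) we have $b_2(Y)\leq b_2(X)=1$, so $Y$ has Picard number one. The support is irreducible, so by Proposition \ref{limit} it carries a positive line field. Proposition \ref{criterion}, applied to the identity map of $Y$, proves (i).

For (ii), let $h_X$ and $h_Y$ be the ample generators of $H^2(X,\mathbb{Z})$ and $H^2(Y,\mathbb{Z})$. By Lemma \ref{top}(1) we have $\rho^*h_Y=a\,h_X$ with $a\geq1$. Then Lemma \ref{top}(2) gives $m=\int_X(\rho^*h_Y)^n=a^n$. The last assertion is the embedded case of (i) with $X=\PP^n$; see Example \ref{V}.
\end{proof}

For the two degenerations of Example \ref{classical}, with $X=\PP^n$, Theorem \ref{main} gives Lazarsfeld's theorem and the rigidity of $\PP^n$ in smooth projective families. In the next statement the map to $Y$ need not be related to any line bundle on the family.

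\begin{theorem}\label{components}
Let $\XX\to T$ be a flat projective family over a smooth pointed curve $(T,0)$. Suppose that $\XX_t\cong X$ for all $t\neq0$, where $X$ is a normal $n$-dimensional variety with property \textup{(V)}, for instance $X=\PP^n$. Then $\XX_0$ has a reduced irreducible component $W$ with the following property: every smooth projective $n$-fold of Picard number one onto which $W$ has a surjective morphism is isomorphic to $\PP^n$. If $\XX_0$ is irreducible, this holds for $W=(\XX_0)_{\mathrm{red}}$.
\end{theorem}

\begin{proof}
After shrinking $T$, embed $\XX$ in $\PP^N\times T$ for some $N$. This is a degeneration of $X$ with support $(\XX_0)_{\mathrm{red}}$. Let $W$ be the component given by Proposition \ref{limit}, and apply Proposition \ref{criterion}.
\end{proof}

Finally, in each fixed degree Lazarsfeld's theorem is stable under small perturbations of the target.

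\begin{corollary}\label{tube}
Let $Y\subset\PP^N$ be a smooth projective variety of dimension $n$ that is not isomorphic to $\PP^n$, and let $d\geq1$. Then $Y$ has a neighbourhood $U$ in the Euclidean topology such that no morphism $\varphi:\PP^n\to\PP^N$ with $\varphi^*\OO(1)\cong\OO(d)$ has its image in $U$.
\end{corollary}

\begin{proof}
Let $M$ be the variety of such morphisms; all of them are finite. The assignment $\varphi\mapsto\varphi_*[\PP^n]$ defines a morphism $c$ from $M$ to the Chow variety of $n$-cycles of degree $d^n$. Indeed, the Chow form of this cycle is the resultant of $n+1$ indeterminate linear combinations of the coordinates of $\varphi$.

Suppose that the assertion fails, and choose $\varphi_i\in M$ whose images lie in a shrinking basis of neighbourhoods of $Y$. The Chow variety is compact, and supports of cycles vary continuously. So a subsequence of $c(\varphi_i)$ converges to a cycle supported on $Y$, that is, to $m[Y]$ for some $m\geq1$. Thus $m[Y]$ lies in the closure of $c(M)$. It follows that there are a smooth pointed curve $(T,0)$ and a morphism $T\setminus\{0\}\to M$ whose composite with $c$ extends to $T$ and sends $0$ to $m[Y]$.

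We get a finite morphism $\PP^n\times(T\setminus\{0\})\to\PP^N\times(T\setminus\{0\})$. The closure of its image in $\PP^N\times T$ has central fibre supported on $Y$. Let $\XX$ be the normalization of this closure in the function field of $\PP^n\times T$. Then $\XX$ is flat over $T$ and finite over $\PP^N\times T$, and it equals $\PP^n\times(T\setminus\{0\})$ away from $0$. So it is a degeneration of $\PP^n$ with support $Y$. This contradicts Theorem \ref{main}.
\end{proof}

\begin{remark}
The neighbourhood $U$ depends on $d$. We do not know whether one neighbourhood works for all $d$, for instance when $Y$ is a smooth quadric threefold.
\end{remark}

\section{Appendix}

We show here that the statements of Section \ref{rigid} are sharp. First, every multiplicity allowed by Theorem \ref{main} occurs for an embedded multiple structure.

\begin{proposition}
Let $a\geq1$ and $N\geq2n+1$. A linear subspace $\PP^n\subset\PP^N$ supports a multiple structure of multiplicity $a^n$ that has an embedded smoothing to $\PP^n$.
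\end{proposition}

\begin{proof}
Let $s_0,\dots,s_N$ be general forms of degree $a$ on $\PP^n$. They define an embedding because $N\geq2n+1$, and $s_0,\dots,s_n$ have no common zero. Consider the finite morphism
\[
\PP^n\times\mathbb{A}^1\longrightarrow\PP^N\times\mathbb{A}^1,\qquad
(x,t)\longmapsto\bigl((s_0:\cdots:s_n:ts_{n+1}:\cdots:ts_N),\,t\bigr).
\]
It is a closed immersion over $t\neq0$. Its image is integral and dominates $\mathbb{A}^1$, so it is flat over $\mathbb{A}^1$. The central fibre of the image is supported on the linear space $y_{n+1}=\cdots=y_N=0$, and by \eqref{degree} its multiplicity is $a^n$.
\end{proof}

\begin{example}
The support in Theorem \ref{main} has to be smooth. The Veronese surface in $\PP^5$ degenerates to the cone over its general hyperplane section, and this cone is $\PP(1,1,4)$.
\end{example}

\begin{example}
Theorem \ref{components} does not hold for every component. Let $C\subset\PP^3$ be a smooth conic, and let $\XX$ be the blow-up of $\PP^3\times\mathbb{A}^1$ along $C\times\{0\}$. One component of $\XX_0$ is the blow-up of $\PP^3$ along $C$. The quadrics through $C$ define a birational morphism from this component onto a smooth quadric threefold.
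\end{example}

\begin{example}\label{chartwo}
The residue field of the base must have characteristic zero, even if the general fibre is defined in characteristic zero. Over the $2$-adic integers, consider the finite morphism $\PP^3\to\PP^4$ given by
\[
(y_0:y_1:y_2:y_3:w)=(x_0^2:x_1^2:x_2^2:x_3^2:x_0x_1+x_2x_3).
\]
We have $w^2-y_0y_1-y_2y_3=2x_0x_1x_2x_3$. So the special fibre maps onto the quadric $w^2=y_0y_1+y_2y_3$, which is smooth in characteristic two and is not isomorphic to $\PP^3$.
\end{example}

\end{document}
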